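\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{On homogeneous manifolds of positive hyperbolic rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the Riemannian homogeneous spaces with sectional curvature at least $-1$ and positive hyperbolic rank: they are exactly the real hyperbolic spaces and the Damek-Ricci spaces. No upper curvature bound is assumed. In non-positive curvature we reach the same list from a pointwise hypothesis, namely that every tangent vector lies in a plane of curvature $-1$. In particular, hyperbolic rank rigidity with a lower curvature bound holds for negatively curved homogeneous spaces, although its counterpart with an upper bound is known to fail.
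\end{abstract}

\maketitle

\section{Introduction}
\label{sect:Intro}

Rank rigidity theorems recognize symmetric spaces by the presence of extremal curvature along every geodesic. The prototype is the theorem of Ballmann~\cite{ballmann} and Burns-Spatzier~\cite{bs} on non-positively curved manifolds of higher rank. Such theorems usually require finite volume, since their proofs rely on recurrence of the geodesic flow. It is a basic problem to find out what remains true when finite volume is replaced by homogeneity. For the Euclidean rank in non-positive curvature, Heber~\cite{heber1} showed that rigidity persists.

Here we are concerned with the hyperbolic rank. Let $\gamma\colon\R\to M$ be a unit speed geodesic in a complete connected Riemannian manifold. We call a non-zero parallel vector field $E$ along $\gamma$ \emph{hyperbolic} if $R(E,\gamma')\gamma'=-E$. We say that $M$ has \emph{positive hyperbolic rank} if every unit speed geodesic has a hyperbolic field. If $\sec\ge-1$, or if $\sec\le-1$, this is the same as asking for a parallel unit normal field $E$ with $\sec(\gamma',E)\equiv-1$. A non-compact symmetric space of rank one has positive hyperbolic rank when either its minimal or its maximal curvature is normalized to be $-1$.

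Closed manifolds with $\sec\le-1$ and positive hyperbolic rank are locally symmetric by a theorem of Hamenst\"adt~\cite{hamenstadt}. The homogeneous case for this bound was studied by Connell~\cite{connell}, who showed that non-symmetric examples exist and proved rigidity under an additional condition. For closed manifolds with $\sec\ge-1$, rigidity theorems were obtained by Constantine~\cite{constantine} and by Connell, Nguyen and Spatzier~\cite{cns} under further assumptions on the curvature or the dimension. Lin and Schmidt~\cite{ls} constructed, for either bound, complete examples which are not locally homogeneous. To our knowledge, the homogeneous case with the bound $\sec\ge-1$ has remained open. We settle it in all dimensions.

\begin{theorem}\label{th:main}
Let $M$ be a connected Riemannian homogeneous space of dimension at least two. Then the following are equivalent:
\begin{enumerate}
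\item $M$ has $\sec\ge-1$ and positive hyperbolic rank;
\item $M$ is isometric to a real hyperbolic space of curvature $-1$ or to a Damek-Ricci space.
\end{enumerate}
\end{theorem}

Damek-Ricci spaces are normalized here so that their minimal curvature is $-1$. They include the complex and quaternionic hyperbolic spaces and the Cayley hyperbolic plane, but most of them are not symmetric. They are the harmonic spaces of~\cite{dr}, and by~\cite{heber2} the list in~(2) is, up to scaling, the list of all simply connected, non-compact, non-flat homogeneous harmonic manifolds. Thus the rank condition characterizes harmonicity, rather than symmetry. The implication from~(2) to~(1) follows from known properties of these spaces~\cite{btv}; our contribution is the converse, whose proof makes no use of harmonicity.

In non-positive curvature, no information along geodesics is needed.

\begin{theorem}\label{th:cvc}
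Let $M$ be a simply connected Riemannian homogeneous space of dimension at least two with $-1\le\sec\le0$. Then every tangent vector of $M$ lies in a plane of curvature $-1$ if and only if $M$ is isometric to a real hyperbolic space of curvature $-1$ or to a Damek-Ricci space.
\end{theorem}

The pointwise condition in this theorem was introduced by Schmidt and Wolfson under the name of \emph{constant vector curvature} $-1$; they studied it in dimension three~\cite{sw}. Since non-symmetric Damek-Ricci spaces have planes of zero curvature~\cite{dotti}, we also obtain a characterization of symmetric spaces.

\begin{corollary}\label{cor:neg}
A simply connected homogeneous space of negative curvature is symmetric if and only if each of its tangent vectors lies in a plane on which the sectional curvature attains its minimum.
\end{corollary}

By Connell's examples, the minimum cannot be replaced by the maximum in this statement.

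The proof of Theorem~\ref{th:main} has two independent parts. First we use the growth of Killing fields along special geodesics to show that $M$ is a Heintze group, that is, an extension of a nilpotent group by an expanding derivation. Then we find a totally geodesic real hyperbolic subspace and expand the sectional curvature to second order in its normal directions. The main difficulty is that the derivation need not be compatible with the metric in any way. We overcome it by showing that the failure of the Clifford relations is measured by a non-negative function which is non-increasing along the flow of the derivation and tends to zero in backward time.
\medskip

The plan of the paper is as follows. In \S\ref{sect:Prelim} we set up the curvature formulas and recall what we need about Damek-Ricci spaces. The reduction to Heintze groups, which requires no curvature bound, is carried out in \S\ref{sect:reduction}. In \S\ref{sect:Heintze} we treat Heintze groups and complete the proof of Theorem~\ref{th:main}. Theorem~\ref{th:cvc} and Corollary~\ref{cor:neg} are proved in \S\ref{sect:npc}, and \S\ref{sect:open} lists some remaining questions.

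\section{Preliminaries}
\label{sect:Prelim}

Our sign convention is $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. For tangent vectors $u,w$ at a point we put
\[
q(u,w)=\ip{R(u,w)w}{u}+|u|^2|w|^2-\ip{u}{w}^2.
\]
Then $\sec\ge-1$ means that $q\ge0$, and two independent vectors $u,w$ span a plane of curvature $-1$ precisely when $q(u,w)=0$.

Let $S$ be a Lie group with a left-invariant metric. We identify its Lie algebra $\g s$ with the left-invariant vector fields. Define $U\colon\g s\times\g s\to\g s$ by
\[
2\ip{U(x,y)}{w}=\ip{[w,x]}{y}+\ip{x}{[w,y]}.
\]
Then $\nabla_xy=\frac12[x,y]+U(x,y)$, so that $t\mapsto\exp(tx)$ is a geodesic if and only if $\ip{[w,x]}{x}=0$ for all $w\in\g s$. By~\cite[Thm.~7.30]{besse},
\begin{equation}\label{eq:besse}
\begin{aligned}
\ip{R(x,y)y}{x}={}&-\tfrac34|[x,y]|^2-\tfrac12\ip{[x,[x,y]]}{y}-\tfrac12\ip{[y,[y,x]]}{x}\\
&+|U(x,y)|^2-\ip{U(x,x)}{U(y,y)}.
\end{aligned}
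\end{equation}

Let $H\in\g s$ be a unit vector orthogonal to $[\g s,\g s]$. We write
\[
D=\ad H=P+A,
\]
where $P$ is symmetric and $A$ is skew-symmetric. Both $P$ and $A$ annihilate $H$ and preserve $H^\perp$. We have
\begin{equation}\label{eq:nablaH}
\nabla_Hx=Ax,\qquad \nabla_xH=-Px,\qquad x\in\g s.
\end{equation}
Hence $R(x,H)H=-(P^2+[P,A])x$, and
\begin{equation}\label{eq:qH}
q(x,H)=|x|^2-|Px|^2-2\ip{Ax}{Px},\qquad x\in H^\perp.
\end{equation}
For $\rho\in\R$, the \emph{weight space} of $D$ with weight $\rho$ is the real subspace whose complexification is the sum of the generalized eigenspaces for the eigenvalues with real part~$\rho$. Since $D$ is a derivation, weights add under the Lie bracket.

\begin{lemma}\label{lm:eigen}
Assume that $\sec\ge-1$. Then the eigenvalues of $P$ lie in $[-1,1]$. For $\epsilon=\pm1$, the space $\ker(P-\epsilon\id)$ is invariant under $A$ and is the weight space of $D$ with weight~$\epsilon$.
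\end{lemma}

\begin{proof}
If $x\in H^\perp$ and $Px=\lambda x$, then $q(x,H)=(1-\lambda^2)|x|^2$ by~\eqref{eq:qH}. Hence $|\lambda|\le1$. If $\lambda=\epsilon$, then $x$ lies in the kernel of the positive semidefinite operator $\id-P^2-[P,A]$. This says that $(P-\epsilon\id)Ax=0$. Therefore $\ker(P-\epsilon\id)$ and its orthogonal complement are invariant under $A$ and $D$. On the first space, $D-\epsilon\id$ is skew-symmetric. On the second, its symmetric part is definite, so it has no purely imaginary or zero eigenvalues.
\end{proof}

We call a simply connected Lie group $S$ a \emph{Heintze group} if $\g n=[\g s,\g s]$ is non-zero and of codimension one, and if there is $H\in\g s$ such that all eigenvalues of $\ad H|_{\g n}$ have positive real part, cf.~\cite{heintze}. The ideal $\g n$ is then nilpotent. By Lie's theorem, adding an element of $\g n$ to $H$ does not change these eigenvalues. Thus, for any left-invariant metric, we can and will take $H$ to be a unit vector orthogonal to $\g n$.

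If $Z$ lies in the center of $\g n$, we define the skew-symmetric endomorphism $J_Z$ of $\g n$ by
\[
\ip{J_Zx}{y}=\ip{[x,y]}{Z}.
\]
It vanishes on the center, and so its image is orthogonal to the center. We have
\begin{equation}\label{eq:nablaZ}
\nabla_xZ=\nabla_Zx=-\tfrac12J_Zx+\ip{PZ}{x}H,\qquad x\in\g n.
\end{equation}

A \emph{Damek-Ricci space} is a Heintze group with a left-invariant metric for which there is an orthogonal decomposition $\g n=\g v\oplus\g z$ into non-zero subspaces such that $D|_{\g v}=\frac12\id$, $D|_{\g z}=\id$, and
\[
J_Z^2|_{\g v}=-|Z|^2\id\qquad\text{for all $Z\in\g z$.}
\]
We will use the following known facts, see~\cite[\S4.2]{btv}, \cite[\S4.1.11]{btv} and~\cite{dotti}, respectively.

\begin{proposition}\label{prop:DR}
Let $M$ be a Damek-Ricci space.
\begin{enumerate}
\item The sectional curvature of $M$ lies in $[-1,0]$.
\item Every geodesic of $M$ lies in a totally geodesic complex hyperbolic plane of holomorphic curvature $-1$.
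\item If $M$ has negative curvature, then it is symmetric.
\end{enumerate}
\end{proposition}

By~(2), every geodesic of a Damek-Ricci space lies in a totally geodesic surface of curvature $-1$, namely a complex line of that plane. Its unit normal field in this surface is hyperbolic. This proves that (2) implies~(1) in Theorem~\ref{th:main}, as well as the ``if'' part of Theorem~\ref{th:cvc}.

\section{Reduction to Heintze groups}
\label{sect:reduction}

Throughout this section, $M$ is a connected homogeneous space of dimension at least two with positive hyperbolic rank. No bound on its curvature is assumed. Our aim is the following result.

\begin{proposition}\label{prop:reduction}
The manifold $M$ is isometric to a Heintze group with a left-invariant metric.
\end{proposition}

If a Lie group $G$ acts on $M$ by isometries, we write $X^*$ for the Killing field induced by $X\in\g g$.

\begin{lemma}\label{lm:growth}
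Let $G$ be a transitive Lie group of isometries of $M$, and let $\gamma\colon\R\to M$ be a unit speed geodesic.
\begin{enumerate}
\item There is $X\in\g g$ such that $|X^*|$ is unbounded along $\gamma$.
\item If $\gamma(t)=\exp(tY)\cdot\gamma(0)$ with $Y\in\g g$, then $\ad Y$ has an eigenvalue with real part $1$ or $-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be a hyperbolic field along $\gamma$. Since $X^*\circ\gamma$ is a Jacobi field, the function $f_X=\ip{X^*\circ\gamma}{E}$ satisfies $f_X''=f_X$. Thus $f_X(t)=ae^t+be^{-t}$. By transitivity we can choose $X$ with $f_X(0)\ne0$, and (1) follows.

In the situation of~(2), we can choose such an $X$ in a weight space of $\ad Y$, say with weight $\rho$. The norm of $X^*$ at $\gamma(t)$ equals the norm of $(e^{-t\ad Y}X)^*$ at $\gamma(0)$. Hence there are constants $c$ and $k$ with
\[
|ae^t+be^{-t}|\le c(1+|t|)^ke^{-\rho t}\qquad\text{for all $t\in\R$.}
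\]
The left-hand side grows like $e^{|t|}$ in at least one direction, so $|\rho|\ge1$. It does not decay faster than $e^{-|t|}$ in either direction, so $|\rho|\le1$.
\end{proof}

The next proof begins with a variant of the classical observation that geodesic loops in homogeneous spaces are closed. Its last step is a standard argument for solvmanifolds, cf.~\cite{gw}.

\begin{lemma}\label{lm:solvable}
The manifold $M$ is isometric to a simply connected solvable Lie group with a left-invariant metric.
\end{lemma}

\begin{proof}
Let $G$ be the identity component of the isometry group of $M$, and let $C$ be its center. Suppose that a unit speed geodesic satisfies $\gamma(\ell)=z\cdot\gamma(0)$ with $\ell>0$ and $z\in C$. For each $X\in\g g$, the field $X^*$ is invariant under $z$ and $\ip{X^*}{\gamma'}$ is constant. Hence
\[
\ip{X^*}{z_*\gamma'(0)}=\ip{X^*}{\gamma'(0)}=\ip{X^*}{\gamma'(\ell)}.
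\]
It follows that $\gamma'(\ell)=z_*\gamma'(0)$, and so $\gamma(t+\ell)=z\cdot\gamma(t)$ for all $t$. Then every $|X^*|$ is periodic along $\gamma$, contrary to Lemma~\ref{lm:growth}~(1).

The group $C$ acts freely and properly on $M$, so $M\to\bar M=M/C$ is a Riemannian submersion onto a homogeneous space. Geodesics of $\bar M$ lift to horizontal geodesics. By the previous paragraph, neither $M$ nor $\bar M$ has a non-constant geodesic loop. By Morse theory~\cite[Thm.~17.3]{milnor} their based loop spaces are contractible, and hence so are $M$ and $\bar M$.

Write $\bar M=\bar G/\bar K$, where $\bar G=G/C$ and $\bar K$ is compact. By the Cartan-Iwasawa-Malcev theorem, $\bar K$ lies in a maximal compact subgroup $K'$ of $\bar G$, and $\bar M$ is homotopy equivalent to the closed manifold $K'/\bar K$. Thus $\bar K=K'$. By the conjugacy of maximal compact subgroups, every compact subgroup of $\bar G$ fixes a point of $\bar M$.

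Let $\bar G=\bar RL$ be a Levi decomposition, with $\bar R$ the radical. The adjoint representation of $G$ induces a faithful representation of $\bar G$, so the connected semisimple group $L$ has finite center. In an Iwasawa decomposition $L=N_LA_LK_L$, the factor $K_L$ is therefore compact and fixes a point of $\bar M$. Hence the solvable group $\bar RN_LA_L$ is transitive on $\bar M$. Its preimage in $G$ is solvable and transitive on $M$. The same holds for the identity component $B$ of the closure of this preimage.

Let $\g t\subseteq\g b$ be an isotropy algebra of $B$. If $X\in\g t\cap[\g b,\g b]$, then $\ad X$ is both semisimple and nilpotent on $\g b$, so $X$ is central. The field $X^*$ is then $B$-invariant and has a zero, whence $X=0$. We can thus choose a vector space complement $\g s$ of $\g t$ in $\g b$ which contains $[\g b,\g b]$. It is an ideal, and all orbits of the corresponding connected subgroup $S$ are open. So $S$ is transitive with discrete isotropy. As $M$ is simply connected, $S$ acts simply transitively.
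\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
Let $M=S$ be as in Lemma~\ref{lm:solvable}. Put $\g n=[\g s,\g s]$ and $\g a=\g n^\perp\ne0$. We have $\g n\neq0$, as $M$ is not flat. By Lie's theorem, there are finitely many linear forms $\rho_i$ on $\g s$ such that the numbers $\rho_i(Y)$ are the real parts of the eigenvalues of $\ad Y$. They vanish on $\g n$.

For every unit vector $H\in\g a$, the curve $\exp(tH)$ is a geodesic. By Lemma~\ref{lm:growth}~(2), the unit sphere of $\g a$ is covered by the finitely many sets $\{\rho_i=\pm1\}$. Each of them meets a great circle in finitely many points. Therefore $\dim\g a=1$.

Let $H\in\g a$ be a unit vector, let $D=\ad H$, and let $\g w$ be the orthogonal complement of $[\g n,\g n]$ in $\g n$. If a unit vector $x\in\g w$ satisfied $\ip{Dx}{x}=0$, then $\exp(tx)$ would be a geodesic, which Lemma~\ref{lm:growth}~(2) excludes. So the quadratic form $\ip{Dx}{x}$ is definite on $\g w$. Replacing $H$ by $-H$ if necessary, we may assume that it is positive. Then the eigenvalues of $D$ on $\g n/[\g n,\g n]$ have positive real part. Since $\g n$ is nilpotent, every eigenvalue of $D$ on $\g n$ is a sum of such eigenvalues.
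\end{proof}

\section{Heintze groups with constant vector curvature}
\label{sect:Heintze}

In view of Proposition~\ref{prop:reduction}, the main theorem will follow from a pointwise statement.

\begin{proposition}\label{prop:Heintze}
Let $S$ be a Heintze group with a left-invariant metric such that $\sec\ge-1$ and every tangent vector lies in a plane of curvature $-1$. Then $S$ is isometric to a real hyperbolic space of curvature $-1$ or to a Damek-Ricci space.
\end{proposition}

We keep these hypotheses until the proposition is proved. We regard $D$, $P$ and $A$ as operators on $\g n$, and we define
\[
T=\id-P,\qquad \g z=\ker T,\qquad \g v=\g n\ominus\g z,
\]
where $\ominus$ denotes the orthogonal complement. By Lemma~\ref{lm:eigen} and the positivity of the weights, the eigenvalues of $P$ lie in $(-1,1]$. In particular, $T$ is positive definite on $\g v$. The same lemma shows that $\g v$ and $\g z$ are invariant under $P$ and $A$, and that $\g z$ is the weight space with weight~$1$. Since all weights on $\g n$ lie in $(0,1]$, the space $\g z$ is central in $\g n$. Formula~\eqref{eq:qH} can be rewritten as
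\begin{equation}\label{eq:qHT}
q(x,H)=|Tx|^2+2\ip{TDx}{x},\qquad x\in\g n.
\end{equation}

\begin{lemma}\label{lm:znonzero}
We have $\g z\ne0$. The subalgebra $\g h=\R H\oplus\g z$ is totally geodesic and has constant curvature $-1$.
\end{lemma}

\begin{proof}
Let $Z$ be a unit vector in the center of $\g n$, and let $y\in\g n$ be orthogonal to $Z$. From~\eqref{eq:nablaH} and~\eqref{eq:nablaZ} we get
\[
R(y,Z)Z=-\ip{PZ}{Z}Py+\ip{PZ}{y}PZ-\tfrac14J_Z^2y+\tfrac12\ip{PZ}{J_Zy}H.
\]
Since $J_Zy\perp Z$, we have $\ip{PZ}{J_Zy}=-\ip{TZ}{J_Zy}$. Together with~\eqref{eq:qHT} this gives, for $c\in\R$,
\begin{equation}\label{eq:central}
\begin{aligned}
q(Z,cH+y)={}&\bigl|cTZ-\tfrac12J_Zy\bigr|^2+2c^2\ip{TDZ}{Z}\\
&+\bigl(|y|^2-\ip{PZ}{Z}\ip{Py}{y}\bigr)+\ip{PZ}{y}^2.
\end{aligned}
\end{equation}

Suppose that $\g z=0$. Then all eigenvalues of $P$ lie in $(-1,1)$, so the second line of~\eqref{eq:central} is positive for $y\ne0$. By hypothesis, \eqref{eq:central} vanishes for some $(c,y)\ne(0,0)$. This forces $c\ne0$ and $\ip{TDZ}{Z}\le0$. The last inequality thus holds on the whole center of $\g n$, which is non-zero and $D$-invariant. Hence the positive function $t\mapsto\ip{Te^{tD}Z}{e^{tD}Z}$ is non-increasing. But it tends to $0$ as $t\to-\infty$, a contradiction.

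By~\eqref{eq:nablaH} and~\eqref{eq:nablaZ} we have $\nabla_{\g h}\g h\subseteq\g h$. Every plane in $\g h$ contains a unit vector $Z\in\g z$, and~\eqref{eq:central} vanishes when $Z,y\in\g z$. This proves the second assertion.
\end{proof}

If $\g v=0$, then $S$ is a real hyperbolic space, so we assume from now on that $\g v\ne0$. As $\g h$ is totally geodesic, the curvature tensor vanishes whenever three of its four arguments lie in $\g h$ and the other lies in $\g v$.

Let $Z\in\g z$ be a unit vector, let $w\in\g h$ be a unit vector orthogonal to $Z$, and let $x,y\in\g v$. We have
\[
q(Z+\varepsilon x,w+\varepsilon y)=\varepsilon^2Q_{Z,w}(x,y)+O(\varepsilon^3),
\]
where
\begin{equation}\label{eq:Qdef}
Q_{Z,w}(x,y)=q(x,w)+q(Z,y)+2\ip{R(x,w)y}{Z}+2\ip{R(x,y)w}{Z}.
\end{equation}
The bound $\sec\ge-1$ implies $Q_{Z,w}\ge0$. To analyze this quadratic form we introduce the functions
\[
\varphi(Z,x)=\ip{Tx}{x}-\tfrac12|J_Zx|^2,\qquad
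\psi(Z,x)=2\ip{TDx}{x}-\ip{TJ_Zx}{J_Zx}.
\]
They are related by the flow $Z_t=e^{tA}Z$, $x_t=e^{tD}x$, which preserves the condition $|Z|=1$. Indeed, $D$ is a derivation and its transpose satisfies $D^*Z=Z-AZ$, so
\[
J_ZD+D^*J_Z=J_Z-J_{AZ}.
\]
Hence $\frac{d}{dt}J_{Z_t}x_t=(\id-D^*)J_{Z_t}x_t$. We obtain
\begin{equation}\label{eq:flow}
\frac{d}{dt}|J_{Z_t}x_t|^2=2\ip{TJ_{Z_t}x_t}{J_{Z_t}x_t},\qquad
\frac{d}{dt}\ip{Tx_t}{x_t}=2\ip{TDx_t}{x_t},
\end{equation}
and therefore
\begin{equation}\label{eq:phipsi}
\frac{d}{dt}\varphi(Z_t,x_t)=\psi(Z_t,x_t).
\end{equation}

\begin{lemma}\label{lm:Q}
Write $w=cH+W$ with $W\in\g z$, and put $\eta=y+cJ_Zx$. Then
\begin{equation}\label{eq:Q}
\begin{aligned}
Q_{Z,w}(x,y)={}&\bigl|cTx-\tfrac12J_Wx-\tfrac12J_Zy\bigr|^2+c^2\psi(Z,x)\\
&+|W|^2\ip{Tx}{x}+\ip{T\eta}{\eta}-\ip{J_Zx}{J_W\eta}.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
For $Z_1,Z_2\in\g z$, formulas~\eqref{eq:nablaH} and~\eqref{eq:nablaZ} yield
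\[
R(x,Z_1)Z_2=-\ip{Z_1}{Z_2}Px-\tfrac14J_{Z_1}J_{Z_2}x,\qquad
R(x,Z_1)H=\tfrac12J_{Z_1}Tx.
\]
By the symmetries of $R$, we also have $\ip{R(x,H)Z}{y}=-\frac12\ip{TJ_Zx}{y}$. Using~\eqref{eq:qHT}, we find
\begin{align*}
q(Z,y)&=\ip{Ty}{y}+\tfrac14|J_Zy|^2,\\
q(x,w)&=c^2|Tx|^2+2c^2\ip{TDx}{x}-c\ip{Tx}{J_Wx}+|W|^2\ip{Tx}{x}+\tfrac14|J_Wx|^2.
\end{align*}
By the first Bianchi identity, the last two terms of~\eqref{eq:Qdef} add up to $2\ip{R(x,Z)w}{y}-4\ip{R(x,w)Z}{y}$. Since $W\perp Z$, this equals
\[
-c\ip{Tx}{J_Zy}+\tfrac12\ip{J_Wx}{J_Zy}+2c\ip{TJ_Zx}{y}-\ip{J_Zx}{J_Wy}.
\]
Subtracting the first square in~\eqref{eq:Q} from the sum of these three expressions leaves
\[
2c^2\ip{TDx}{x}+|W|^2\ip{Tx}{x}+\ip{Ty}{y}+2c\ip{TJ_Zx}{y}-\ip{J_Zx}{J_Wy}.
\]
Now $\ip{Ty}{y}+2c\ip{TJ_Zx}{y}=\ip{T\eta}{\eta}-c^2\ip{TJ_Zx}{J_Zx}$. Moreover $\ip{J_Zx}{J_Wy}=\ip{J_Zx}{J_W\eta}$, because $J_W$ is skew-symmetric. The formula follows.
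\end{proof}

The curvature bound gives one half of the Clifford relations.

\begin{lemma}\label{lm:phi}
We have $\varphi\ge0$. Moreover, with the notation of Lemma~\ref{lm:Q},
\begin{equation}\label{eq:lower}
Q_{Z,w}(x,y)\ge c^2\psi(Z,x)+|W|^2\varphi(Z,x).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu$ be the maximum of $|J_Zx|^2/\ip{Tx}{x}$ over all unit vectors $Z\in\g z$ and all non-zero $x\in\g v$, and let it be attained at $(Z,x)$. We must show that $\mu\le2$. Suppose that $\mu>2$. Varying $x$ gives $-J_Z^2x=\mu Tx$. Varying $(Z,x)$ along the flow and using~\eqref{eq:flow} gives
\[
\ip{TJ_Zx}{J_Zx}=\mu\beta,\qquad\text{where }\beta=\ip{TDx}{x}.
\]
In particular $\beta>0$. Take $w=H$ and $y=-\frac2\mu J_Zx$. Then $J_Zy=2Tx$ and $\eta=(1-\frac2\mu)J_Zx$, so~\eqref{eq:Q} becomes
\[
Q_{Z,H}(x,y)=(2-\mu)\beta+\Bigl(1-\frac2\mu\Bigr)^2\mu\beta=-\frac{2(\mu-2)}{\mu}\,\beta<0.
\]
This contradiction proves that $\varphi\ge0$.

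For arbitrary $Z$, $w$, $x$, $y$ we now have $|J_W\eta|^2\le2|W|^2\ip{T\eta}{\eta}$, and hence
\[
\ip{J_Zx}{J_W\eta}\le\tfrac12|W|^2|J_Zx|^2+\ip{T\eta}{\eta}.
\]
Substituting this into~\eqref{eq:Q} gives~\eqref{eq:lower}.
\end{proof}

The other half will come from the planes of curvature $-1$ through vectors close to $\g z$.

\begin{lemma}\label{lm:degenerate}
For every unit vector $Z\in\g z$ and every $x\in\g v$, there are a unit vector $w\in\g h\ominus\R Z$ and a vector $y\in\g v$ with $Q_{Z,w}(x,y)=0$.
\end{lemma}

\begin{proof}
For $\varepsilon>0$, choose a plane of curvature $-1$ containing $Z+\varepsilon x$, and in it a unit vector $\xi_\varepsilon$ orthogonal to $Z$. Write $\xi_\varepsilon=w_\varepsilon+y_\varepsilon$ with $w_\varepsilon\in\g h\ominus\R Z$ and $y_\varepsilon\in\g v$. Then
\begin{equation}\label{eq:eps}
0=q(Z+\varepsilon x,\xi_\varepsilon)=q(Z,y_\varepsilon)+2\varepsilon\ip{R(x,\xi_\varepsilon)\xi_\varepsilon}{Z}+\varepsilon^2q(x,\xi_\varepsilon).
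\end{equation}
The first term on the right is at least $\ip{Ty_\varepsilon}{y_\varepsilon}$, and the last is non-negative. The middle term is $O(\varepsilon|y_\varepsilon|)$, because $\ip{R(x,w_\varepsilon)w_\varepsilon}{Z}=0$. Thus $|y_\varepsilon|=O(\varepsilon)$. Along a suitable sequence $\varepsilon\to0$, the vectors $y_\varepsilon/\varepsilon$ converge to some $y\in\g v$ and the vectors $w_\varepsilon$ converge to a unit vector $w$. Dividing~\eqref{eq:eps} by $\varepsilon^2$ and passing to the limit, we get $Q_{Z,w}(x,y)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Heintze}]
Let $Z\in\g z$ be a unit vector and let $x\in\g v$. By Lemmas~\ref{lm:phi} and~\ref{lm:degenerate}, there is $c\in[-1,1]$ with
\[
c^2\psi(Z,x)+(1-c^2)\varphi(Z,x)\le0.
\]
If $c\ne0$, then $\psi(Z,x)\le0$, because $\varphi\ge0$. If $c=0$, then $\varphi(Z,x)=0$ is a minimum of $\varphi$, and~\eqref{eq:phipsi} gives $\psi(Z,x)=0$. So $\psi\le0$ everywhere.

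By~\eqref{eq:phipsi}, the non-negative function $t\mapsto\varphi(Z_t,x_t)$ is non-increasing. It tends to $0$ as $t\to-\infty$, since $|Z_t|=1$ and $x_t\to0$. Hence $\varphi$ and $\psi$ vanish identically.

The identity $\varphi=0$ says that $-J_Z^2=2T$ on $\g v$ for every unit vector $Z\in\g z$. In particular, $T$ commutes with $J_Z$, and the identity $\psi=0$ becomes $\ip{TDx}{x}=|Tx|^2$. If $x\in\g v$ is an eigenvector of $P$ with eigenvalue $\lambda$, this reads
\[
(1-\lambda)\lambda=(1-\lambda)^2.
\]
As $\lambda\ne1$, we get $\lambda=\frac12$. Therefore $P|_{\g v}=\frac12\id$ and $J_Z^2|_{\g v}=-\id$.

It remains to remove the skew-symmetric part $A$. The spaces $\g v$ and $\g z$ are the weight spaces with weights $\frac12$ and $1$. Hence $[\g v,\g v]\subseteq\g z$, and $P$ is a derivation of $\g n$ which commutes with $A$. Let $N$ be the connected subgroup with Lie algebra $\g n$, and let $\omega$ be its left-invariant Maurer-Cartan form. Under the diffeomorphism $N\times\R\to S$, $(n,t)\mapsto n\exp(tH)$, the metric of $S$ takes the form
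\[
dt^2+|e^{-tD}\omega|^2=dt^2+|e^{-tP}\omega|^2.
\]
This is the metric of the extension of $N$ by the derivation $P$, which is a Damek-Ricci space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Assume~(1). By Proposition~\ref{prop:reduction}, $M$ is isometric to a Heintze group with a left-invariant metric. Every unit vector $\gamma'(0)$ spans a plane of curvature $-1$ with the initial value of a hyperbolic field along $\gamma$. So Proposition~\ref{prop:Heintze} applies and gives~(2). The converse was shown at the end of \S\ref{sect:Prelim}.
\end{proof}

The pointwise condition by itself does not force a homogeneous space to be a Heintze group.

\begin{example}\label{ex:sol}
Let $\g s=\R H\oplus\R^{k+l}$ with $k,l\ge1$, where $\R^{k+l}$ is an abelian ideal and $\ad H$ acts on it as a symmetric involution with eigenspaces of dimensions $k$ and $l$. For $k=l=1$ this is the familiar geometry $\mathrm{Sol}$. The curvature operator is diagonal in the basis of $\Lambda^2\g s$ induced by $H$ and an orthonormal eigenbasis, with eigenvalues $\pm1$. Thus $\sec\ge-1$, and all planes containing $H$ have curvature $-1$. Every vector lies in such a plane. However, this space has planes of positive curvature, so it is not on the list of Theorem~\ref{th:main}.
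\end{example}

\section{The non-positively curved case}
\label{sect:npc}

In non-positive curvature, the reduction to Heintze groups can be made with pointwise information only. We start from the structure theory of Azencott and Wilson~\cite{aw1,aw2}.

\begin{theorem}\label{th:aw}
A simply connected homogeneous space of non-positive curvature without Euclidean de Rham factor is isometric to a solvable Lie group $S$ with a left-invariant metric having the following properties. The orthogonal complement $\g a$ of $\g n=[\g s,\g s]$ is abelian, and it contains an element $H_0$ such that all eigenvalues of $\ad H_0|_{\g n}$ have positive real part.
\end{theorem}

For $Y\in\g a$, we denote by $P_Y$ the symmetric part of $\ad Y$ on $\g s$. It depends linearly on $Y$ and vanishes on $\g a$.

\begin{proof}[Proof of Theorem~\ref{th:cvc}]
Assume that every tangent vector lies in a plane of curvature $-1$. Then $M$ has no Euclidean factor, so we may take $M=S$ as in Theorem~\ref{th:aw}. By Proposition~\ref{prop:Heintze}, it is enough to prove that $\dim\g a=1$. Lemma~\ref{lm:eigen} gives $\|P_Y\|\le|Y|$ for all $Y\in\g a$.

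\smallskip
\textit{Step 1: The planes of curvature $-1$ through a special vector.}
\smallskip

Let $\g u$ be a minimal non-zero ideal of $\g s$. It is abelian. By Lie's theorem, it has dimension at most two, $\g n$ acts trivially on it, and the operators $\ad w|_{\g u}$, $w\in\g s$, lie in the span of the identity and at most one further operator. Their symmetric parts therefore have a common unit eigenvector $Z\in\g u$. Put $Y=U(Z,Z)$, so that $\ip{Y}{w}=\ip{[w,Z]}{Z}$. Then $Y\in\g a$, and $|Y|^2=\ip{P_YZ}{Z}\le|Y|$. In particular $|Y|\le1$.

Fix $w\in\g s$, and write $F=\ad w|_{\g u}$ and $a=\ip{Y}{w}$. By the choice of $Z$, we have $FZ=aZ+Z'$ and $F^*Z=aZ-Z'$ for some $Z'\perp Z$. The component of $U(Z,w)$ in $\g u$ is $-\frac12F^*Z$; let $U^\perp(Z,w)$ be its component orthogonal to $\g u$. We have $[Z,[Z,w]]=0$ and
\[
-\tfrac34|FZ|^2-\tfrac12\ip{FZ}{F^*Z}+\tfrac14|F^*Z|^2=-a^2.
\]
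Thus~\eqref{eq:besse} gives
\begin{equation}\label{eq:ideal}
\ip{R(Z,w)w}{Z}=-\ip{Y}{w}^2-\ip{P_Yw}{w}+|U^\perp(Z,w)|^2.
\end{equation}
Since $P_YY=0$, the right-hand side is at least $-|Y||w|^2$. But $Z$ lies in a plane of curvature $-1$. Hence $H:=Y$ is a unit vector, and $Z$ belongs to $\g z:=\ker(P_H-\id)$. By Lemma~\ref{lm:eigen}, $\g z$ is the weight space of $\ad H$ with weight $1$. All eigenvalues of $\ad H$ on $\g u$ have the same real part, so $\g u\subseteq\g z\subseteq\g n$.

Let $\g k\subseteq Z^\perp$ be the null space of the positive semidefinite form $q(Z,\cdot)$ on $Z^\perp$. If $w\in\g k$, then~\eqref{eq:ideal} shows that $w\in\R H\oplus\g z$ and $U(Z,w)\in\g u$. Consequently,
\begin{equation}\label{eq:k}
w\in\R H\oplus\g z,\qquad\nabla_wZ\in\g z,\qquad\nabla_Zw\in\g z\qquad\text{for all $w\in\g k$.}
\end{equation}

\smallskip
\textit{Step 2: A second direction in $\g a$.}
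\smallskip

Suppose that there is a unit vector $H'\in\g a$ orthogonal to $H$, and write $\ad H'=P'+A'$ with $P'=P_{H'}$. For a unit vector $W\in\g z$ and all $s\in\R$,
\[
1+s\ip{P'W}{W}=\ip{P_{H+sH'}W}{W}\le\sqrt{1+s^2}.
\]
Hence $\ip{P'W}{W}=0$, and by polarization $P'\g z\perp\g z$. As $\g a$ is abelian, $\ad H'$ preserves $\g z$. It follows that $\ip{A'W}{P'W}=-|P'W|^2$, and~\eqref{eq:qH} gives $\sec(W,H')=|P'W|^2$. Since the curvature is non-positive, $P'$ vanishes on $\g z$, and thus on $\R H\oplus\g z$.

By~\eqref{eq:nablaH}, for all $\xi_1,\xi_2\in\g s$ we have
\[
R(\xi_1,\xi_2)H'=-\nabla_{\xi_1}(P'\xi_2)+\nabla_{\xi_2}(P'\xi_1)+P'[\xi_1,\xi_2].
\]
For $w\in\g k$ and $\xi\in\g s$, this and~\eqref{eq:k} yield
\[
\ip{R(w,\xi)H'}{Z}=\ip{P'\xi}{\nabla_wZ}=0,\qquad
\ip{R(Z,\xi)H'}{w}=\ip{P'\xi}{\nabla_Zw}=0.
\]
By the first Bianchi identity, also $\ip{R(w,Z)H'}{\xi}=0$. Hence the bilinear form $b(\xi_1,\xi_2)=\ip{R(H',\xi_1)\xi_2}{Z}$ vanishes whenever one of its arguments lies in $\g k$.

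Any plane containing $Z+\varepsilon H'$ is spanned by this vector and a non-zero vector $\xi\perp Z$. Write $\xi=w+y$ with $w\in\g k$ and $y\in Z^\perp\ominus\g k$. Then
\[
q(Z+\varepsilon H',\xi)=q(Z,y)+2\varepsilon\,b(y,y)+\varepsilon^2q(H',\xi).
\]
Fix $\varepsilon>0$ so small that $q(Z,y)+2\varepsilon\,b(y,y)$ is positive definite on $Z^\perp\ominus\g k$. If $y\ne0$, the right-hand side is positive. If $y=0$, it equals $\varepsilon^2q(H',w)=\varepsilon^2|w|^2>0$ by~\eqref{eq:qH}. Thus $Z+\varepsilon H'$ lies in no plane of curvature $-1$, a contradiction.

Therefore $\dim\g a=1$, as required. The converse was shown at the end of \S\ref{sect:Prelim}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:neg}]
Scale the metric so that the minimal curvature is $-1$. If every tangent vector lies in a plane of curvature $-1$, then $M$ is symmetric by Theorem~\ref{th:cvc} and Proposition~\ref{prop:DR}~(3). Conversely, a symmetric space of negative curvature has rank one, so its isometry group is transitive on unit tangent vectors.
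\end{proof}

\section{Open questions}
\label{sect:open}

Proposition~\ref{prop:reduction} holds without any curvature bound, but the arguments of \S\ref{sect:Heintze} depend on $-1$ being the minimum of the curvature. Which left-invariant metrics on Heintze groups have positive hyperbolic rank when $-1$ is not an extremal value? In particular, must the nilradical be at most two-step nilpotent?

Example~\ref{ex:sol} shows that the assumption $\sec\le0$ cannot be dropped from Theorem~\ref{th:cvc}. We do not know the full list of homogeneous spaces with $\sec\ge-1$ in which every tangent vector lies in a plane of curvature $-1$.

\end{document}
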